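\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Iw}{\mathcal{I}w}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\affT}{\widehat{T}}
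\newcommand{\affX}{\widehat{X}}
\newcommand{\htil}{\tilde{h}}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ima}{Im}

\title{Wall Crossing for Charges via a Four-Term Exact Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patimo proved that charge statistics for $q$-weight multiplicities can be
built by successive swaps, which imitate the change of hyperbolic localization
on the affine Grassmannian across a wall. We give a short proof of his theorem.
Both the wall-crossing formula and the existence of swapping functions are read
off from the long exact sequence of one closed inclusion.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group, and let $\calB(\lambda)$ be the crystal
of its irreducible representation of highest weight $\lambda$. For dominant
$\mu$, the number of elements of weight $\mu$ in $\calB(\lambda)$ is refined by
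Lusztig's $q$-weight multiplicity $K_{\lambda,\mu}(q)$ \cite{Lus}. A
\emph{charge statistic} is a function $c$ on the elements of dominant weight
such that
\[ K_{\lambda,\mu}(q)=\sum_{T\in\calB(\lambda)_\mu}q^{c(T)}. \]
The first one was found in type $A$ by Lascoux and Sch\"utzenberger \cite{LS}.

Patimo \cite{Pat} gave a geometric scheme, valid in every type, for producing
such statistics. Let $Y$ be the Schubert variety of $\lambda$ in the affine
Grassmannian of the dual group $G^\vee$, and let $\IC_\lambda$ be its
intersection complex. The torus $\affT=T^\vee\times\bbC^*$ acts on $Y$, and its
fixed points $L_\mu$ are indexed by the weights $\mu\le\lambda$, where $\le$ is
the Bruhat order. A generic cocharacter $\eta$ of $\affT$ divides $Y$ into the
attracting sets $Y^\eta_\mu$ of these points. The \emph{hyperbolic
localization} of $\IC_\lambda$ and its graded dimension are
\begin{equation}\label{HLdef}
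 \HL^\eta_\mu=H^\bullet_c(Y^\eta_\mu,\IC_\lambda),\qquad
 \htil^\eta_\mu(v)=\sum_k \dim H^k_c(Y^\eta_\mu,\IC_\lambda)\,v^{-k}.
\end{equation}
Both are zero if $\mu\not\le\lambda$. They depend only on the position of
$\eta$ relative to finitely many affine root hyperplanes $H_{\alpha^\vee}$, the
\emph{$\lambda$-walls}. Up to powers of $v$, the polynomials $\htil^\eta_\mu$
are the weight multiplicities in one chamber and their $q$-analogues in
another. The idea is to walk from the first chamber to the second.

A single step of the walk is described by the following data.
\begin{itemize}
\item[$(*)$] $\alpha^\vee$ is a positive real affine root, with reflection
$s=s_{\alpha^\vee}$. The cocharacters $\eta_1,\eta_2$ lie on no $\lambda$-wall,
they satisfy
$\langle\eta_1,\alpha^\vee\rangle<0<\langle\eta_2,\alpha^\vee\rangle$, and no
$\lambda$-wall other than $H_{\alpha^\vee}$ separates them.
\end{itemize}
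We shorten a superscript $\eta_i$ to $i$. For a graded vector space $E$, the
degree $k$ part of $E[-2]$ is $E^{k-2}$.

\begin{introprop}\label{crossing}
Assume $(*)$. If $\mu=s(\nu)<\nu\le\lambda$, then
$\HL^2_\nu\cong\HL^1_\nu[-2]$, and there is an exact sequence of graded vector
spaces
\begin{equation}\label{fourterm}
 0\longrightarrow \HL^1_\nu[-2]\longrightarrow \HL^1_\mu\longrightarrow
 \HL^2_\mu\longrightarrow \HL^1_\nu\longrightarrow 0 .
\end{equation}
Moreover, for every weight $\kappa$ we have
\begin{equation}\label{formula}
 \htil^2_\kappa=\begin{cases}
 v^{-2}\,\htil^1_\kappa & \text{if } s(\kappa)<\kappa,\\
 \htil^1_\kappa+(1-v^{-2})\,\htil^1_{s(\kappa)} & \text{if } s(\kappa)>\kappa,\\
 \htil^1_\kappa & \text{if } s(\kappa)=\kappa.
 \end{cases}
\end{equation}
\end{introprop}

Formula \eqref{formula} is \cite[Proposition 1]{Pat}. Its counterpart on the
crystal uses two notions from the same paper.

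\begin{introdef}
A \emph{recharge} for $\eta$ is a function
$r(\eta,-):\calB(\lambda)\to\frac12\bbZ$ with
\[ \htil^\eta_\mu(v)=\sum_{T\in\calB(\lambda)_\mu}v^{2r(\eta,T)}
 \qquad\text{for all }\mu. \]
Given $(*)$ and a recharge $r(\eta_1,-)$, a \emph{swapping function} $\psi$
consists of an injection
$\psi_\nu:\calB(\lambda)_\nu\to\calB(\lambda)_{s(\nu)}$ for each $\nu$ with
$s(\nu)<\nu\le\lambda$, such that $r(\eta_1,\psi_\nu(T))=r(\eta_1,T)-1$ for all
$T\in\calB(\lambda)_\nu$.
\end{introdef}

The main theorem of \cite{Pat} is the following. We include in it the
existence statement that accompanies it there.

\begin{introthm}[{\cite[Theorem 3]{Pat}}]\label{main}
Assume $(*)$, and let $r(\eta_1,-)$ be a recharge for $\eta_1$. Then a swapping
function exists. For every swapping function $\psi$, the rule
\[ r(\eta_2,T)=\begin{cases}
 r(\eta_1,T)-1 & \text{if } s(\wt(T))<\wt(T),\\
 r(\eta_1,T)+1 & \text{if } T\in\Ima(\psi),\\
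 r(\eta_1,T) & \text{otherwise}
 \end{cases} \]
defines a recharge for $\eta_2$.
\end{introthm}

The proof in \cite{Pat}, which is the only earlier one that we know, localizes
$\IC_\lambda$ at a cocharacter on the wall. This gives a complex on a
projective line. The complex is split by Braden's semisimplicity theorem
\cite{Bra}, a consequence of his comparison of the two localization functors
and of the theory of weights. The summands are identified by equivariance, and
the four localizations are then computed from them by base change.

We compare the attracting sets directly instead. The set $Y^2_\mu$ is closed in
$Y^1_\mu$, and the root subgroup of $\alpha^\vee$ identifies the complement
with $\bbC^*\times Y^1_\nu$. All the groups $\HL^\eta_\kappa$ live in degrees
of one parity, so the long exact sequence of this inclusion breaks up into
\eqref{fourterm}. Its two outer terms come from $H^2_c(\bbC^*)$ and
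$H^1_c(\bbC^*)$. Counting dimensions gives the wall-crossing formula, and the
injectivity of the first arrow gives the swapping function. No complex on
$\bbP^1$ appears, and Braden's comparison and semisimplicity theorems are not
needed. The one deep input is the decomposition theorem, applied once to a
Bott--Samelson resolution to obtain the parity.

\subsection*{Applications and future work}

Theorem \ref{main} is the geometric input for the explicit charges in type $A$
\cite{PatA} and in type $C_2$ \cite{PT}. Like the original proof, ours shows
that swapping functions exist but gives no combinatorial rule for them. The
first arrow of \eqref{fourterm} is a linear analogue of $\psi_\nu$. One may ask
for natural bases, indexed by the crystal, in which this arrow sends basis
vectors to basis vectors.

\subsection*{Acknowledgments}

The framework, formula \eqref{formula} and the passage from it to
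Theorem \ref{main} are Patimo's. So is the description of attracting sets
through a cocharacter on the wall, which we reprove from a standard computation
of limits in projective space. The parity argument in Lemma \ref{parity} is
that of Juteau, Mautner and Williamson \cite[\S2.2]{JMW}, who introduced it as
a substitute for Braden's purity argument. Lemma \ref{sets} is modelled on the
rank one computation behind the quadratic relation in a Hecke algebra. Related
positivity theorems for Hecke algebras, which we do not use, are in
\cite{DL,GH,Gob}.

\section{Affine Roots and Schubert Varieties}

This section fixes notation and lists the standard facts that we need.

\subsection{The Affine Root System}

Let $X$ be the weight lattice of $G$. It is also the cocharacter lattice of a
maximal torus $T^\vee$ of the complex dual group $G^\vee$. Fix a Borel subgroup
$B^\vee\supset T^\vee$, and let $\rho^\vee$ be half the sum of the positive
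roots of $G^\vee$. The torus $\affT=T^\vee\times\bbC^*$ acts on $G^\vee((t))$,
the second factor by rescaling $t$. We write $\delta$ for the projection
$\affT\to\bbC^*$ and $\affX_\bbR$ for the real span of the cocharacters of
$\affT$.

The real affine roots are the characters $\alpha^\vee=\beta^\vee+m\delta$,
where $\beta^\vee$ is a root of $G^\vee$ and $m\in\bbZ$. Such a root is
positive if $m>0$, or if $m=0$ and $\beta^\vee$ is positive. It has an
associated hyperplane and an associated affine reflection of $X$:
\[ H_{\alpha^\vee}=\{\eta\in\affX_\bbR\mid\langle\eta,\alpha^\vee\rangle=0\},
 \qquad
 s_{\alpha^\vee}(\mu)=\mu-(\langle\mu,\beta^\vee\rangle-m)\beta . \]
Distinct positive roots have distinct hyperplanes. The root subgroup
$u_{\alpha^\vee}:\bbC\to U_{\alpha^\vee}\subset G^\vee((t))$ is an additive
group on which $\affT$ acts with weight $\alpha^\vee$. For positive
$\alpha^\vee$ it lies in the Iwahori subgroup $\Iw\subset G^\vee[[t]]$, the
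preimage of $B^\vee$.

\subsection{Bruhat Cells and Resolutions}

Each $\nu\in X$ defines a $\affT$-fixed point $L_\nu$ of
$\Gr^\vee=G^\vee((t))/G^\vee[[t]]$ and a Bruhat cell
$\calC_\nu=\Iw\cdot L_\nu$. The relation $\mu\le\nu$ means that
$L_\mu\in\overline{\calC_\nu}$. A weight is comparable with its image under any
reflection. Let $I(\nu)$ be the set of positive roots $\alpha^\vee$ with
$s_{\alpha^\vee}(\nu)<\nu$, and put $\ell(\nu)=|I(\nu)|$. For dominant $\nu$ we
have $\ell(\nu)=2\langle\nu,\rho^\vee\rangle$.

From now on $\lambda$ is a fixed dominant weight, and
\[ Y=\overline{\calC_\lambda}=\bigsqcup_{\nu\le\lambda}\calC_\nu . \]
The complex $\IC_\lambda$ is the intersection complex of $Y$ with rational
coefficients, normalized to be perverse. It is $\Iw$-equivariant. The weights
that occur in $\calB(\lambda)$ are the $\nu\le\lambda$. For the following facts
see \cite[Chapters 6, 7 and 13]{Kum}.
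\begin{itemize}
\item[(F1)] $Y$ has a $\affT$-equivariant closed embedding in $\bbP(V)$, for
some finite-dimensional $\affT$-module $V$.
\item[(F2)] For a suitable order of the factors, acting on $L_\nu$ gives a
$\affT$-equivariant isomorphism
$\prod_{\alpha^\vee\in I(\nu)}U_{\alpha^\vee}\to\calC_\nu$.
\item[(F3)] For $\alpha^\vee\in I(\nu)$, the point $u_{\alpha^\vee}(x)L_\nu$
tends to $L_{s_{\alpha^\vee}(\nu)}$ as $x\to\infty$.
\item[(F4)] There is a $\affT$-equivariant birational morphism $f:M\to Y$,
where $M$ is a smooth projective $\affT$-variety with finitely many fixed
points (a Bott--Samelson resolution).
\end{itemize}

The \emph{$\lambda$-walls} are the hyperplanes $H_{\alpha^\vee}$ with
$\alpha^\vee\in I(\nu)$ for some $\nu\le\lambda$. The connected components of
their complement in $\affX_\bbR$ are the \emph{chambers}.

\section{Hyperbolic Localization Across a Wall}

\subsection{Limits and Chambers}

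For $\eta\in\affX_\bbR$ and real $z>0$, let $\eta(z)\in\affT$ be the element on
which each character $\gamma$ takes the value $z^{\langle\eta,\gamma\rangle}$.
For $y\in Y$ put
\[ \pi_\eta(y)=\lim_{z\to0}\eta(z)\,y . \]

\begin{lemma}\label{limits}
The limit $\pi_\eta(y)$ exists and is fixed by $\eta$. Moreover:
\begin{enumerate}
\item If $F\subset Y$ is a closed connected subvariety of $\eta$-fixed points,
then $\pi_\eta^{-1}(F)$ is locally closed and $\pi_\eta:\pi_\eta^{-1}(F)\to F$
is a morphism.
\item We have $\pi_\zeta=\pi_\zeta\circ\pi_\eta$ for all $\zeta$ in a
neighborhood of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using (F1), write $y=[\sum_\gamma y_\gamma]$ as a sum of weight vectors. The
limit is obtained by keeping those nonzero $y_\gamma$ for which
$\langle\eta,\gamma\rangle$ is smallest.

(1) Let $V_c\subset V$ be the sum of the weight spaces with
$\langle\eta,\gamma\rangle=c$. Since $F$ is connected, it lies in a single
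$\bbP(V_c)$. The points with limit in $\bbP(V_c)$ form the locally closed set
$\bbP(V_{\ge c})\setminus\bbP(V_{>c})$, and on this set the limit is the linear
projection.

(2) For $\zeta$ near $\eta$, each of the finitely many strict inequalities
$\langle\eta,\gamma\rangle<\langle\eta,\gamma'\rangle$ between weights of $V$
holds for $\zeta$ as well. So the components of $y$ that are minimal for
$\zeta$ are among those that are minimal for $\eta$.
\end{proof}

By (F2), the $\eta$-fixed points in $\calC_\nu$ form the coordinate subspace
given by the roots in $I(\nu)$ that vanish on $\eta$. If $\eta$ lies in a
chamber, the only fixed points in $Y$ are therefore the $L_\nu$.

\begin{corollary}\label{chambers}
For $\eta$ in a chamber $C$, the map $\pi_\eta$ depends only on $C$. If we call
it $\pi_C$, then $\pi_C=\pi_C\circ\pi_\eta$ for every $\eta\in\overline{C}$.
\end{corollary}

\begin{proof}
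For $\eta\in C$ the values of $\pi_\eta$ are fixed by $\affT$, so
Lemma \ref{limits}(2) gives $\pi_\zeta=\pi_\eta$ for $\zeta$ near $\eta$. The
first claim follows because $C$ is connected. For the second, apply
Lemma \ref{limits}(2) with $\zeta\in C$.
\end{proof}

For $\eta$ in a chamber we set $Y^\eta_\mu=\pi_\eta^{-1}(L_\mu)$ and define
$\HL^\eta_\mu$ by \eqref{HLdef}. This is the compactly supported form of
hyperbolic localization \cite[\S3, (1)]{Bra}, and it agrees with
$\HL^\eta_\mu(\IC_\lambda)$ in \cite[\S2.4]{Pat}.

\subsection{Parity}

We use two classical theorems.
\begin{itemize}
\item (Bia\l ynicki-Birula \cite{BB73,BB76}.) If $\bbC^*$ acts on a smooth
projective variety with finitely many fixed points, then the attracting sets
are affine spaces. They can be numbered $M_1,\dots,M_n$ so that each
$M_1\cup\dots\cup M_j$ is closed.
\item (Decomposition theorem \cite{BBD,dCM}.) If $f:M\to Y$ is a projective
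resolution of singularities, then the intersection complex of $Y$ is a direct
summand of $Rf_*\bbQ_M[\dim M]$.
\end{itemize}

\begin{lemma}\label{parity}
If $\eta$ lies in a chamber, then $H^k_c(Y^\eta_\mu,\IC_\lambda)=0$ unless
$k\equiv\ell(\lambda)\pmod 2$.
\end{lemma}

\begin{proof}
Take $f:M\to Y$ as in (F4). By Corollary \ref{chambers} we may move $\eta$
inside its chamber, so we may assume that $\eta$ is integral and has the same
fixed points on $M$ as $\affT$. Since $f$ is equivariant, $f^{-1}(Y^\eta_\mu)$
is the union of those cells $M_j$ whose fixed point maps to $L_\mu$. It is thus
paved by affine spaces, and its compactly supported cohomology vanishes in odd
degrees. By the decomposition theorem and proper base change,
$H^k_c(Y^\eta_\mu,\IC_\lambda)$ is a direct summand of
$H^{k+\ell(\lambda)}_c(f^{-1}(Y^\eta_\mu),\bbQ)$.
\end{proof}

\subsection{Crossing a Wall}

Assume $(*)$, and write $u=u_{\alpha^\vee}$.

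\begin{lemma}\label{sets}
Let $\mu\le\lambda$ and $\nu=s(\mu)$.
\begin{enumerate}
\item If $\nu=\mu$ or $\nu\not\le\lambda$, then $Y^1_\mu=Y^2_\mu$.
\item If $\mu<\nu\le\lambda$, then $Y^2_\mu$ is a closed subset of $Y^1_\mu$,
and $(x,y)\mapsto u(x)y$ defines isomorphisms
\[ \bbC\times Y^1_\nu\cong Y^2_\nu
 \qquad\text{and}\qquad
 \bbC^*\times Y^1_\nu\cong Y^1_\mu\setminus Y^2_\mu . \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the point where the segment from $\eta_1$ to $\eta_2$ meets
$H_{\alpha^\vee}$, and put $\pi=\pi_\eta$. This point lies on no other
$\lambda$-wall. By (F2), the $\eta$-fixed locus consists of the points
$L_\kappa$ with $\kappa\le\lambda$ and of the curves
\[ \calO_\kappa=\{u(x)L_\kappa\mid x\ne0\}
 \qquad\text{with } s(\kappa)<\kappa\le\lambda. \]
We have
$\eta_i(z)u(x)L_\kappa=u(z^{\langle\eta_i,\alpha^\vee\rangle}x)L_\kappa$. Hence
$\pi_{\eta_2}$ sends $\calO_\kappa$ to $L_\kappa$, while $\pi_{\eta_1}$ sends it
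to $L_{s(\kappa)}$ by (F3). The point $\eta$ lies in the closure of the chamber
of each $\eta_i$, so $\pi_{\eta_i}=\pi_{\eta_i}\circ\pi$ by
Corollary \ref{chambers}.

In case (1), no curve $\calO_\kappa$ has $L_\mu$ as an endpoint, so
$Y^1_\mu=\pi^{-1}(L_\mu)=Y^2_\mu$. In case (2), the only such curve for either
$L_\mu$ or $L_\nu$ is $\calO_\nu$, and we get
\begin{align*}
 Y^1_\mu&=\pi^{-1}(\{L_\mu\}\cup\calO_\nu), & Y^1_\nu&=\pi^{-1}(L_\nu),\\
 Y^2_\mu&=\pi^{-1}(L_\mu), & Y^2_\nu&=\pi^{-1}(\{L_\nu\}\cup\calO_\nu).
\end{align*}
By Lemma \ref{limits}(1), $\pi$ is a morphism over the closed curve
$\{L_\mu,L_\nu\}\cup\calO_\nu$. In particular $Y^2_\mu$ is closed in $Y^1_\mu$,
and its complement is $\pi^{-1}(\calO_\nu)$.

The group $U_{\alpha^\vee}\subset\Iw$ preserves $Y$. It commutes with every
$\eta(z)$ because $\langle\eta,\alpha^\vee\rangle=0$, and so it commutes with
$\pi$. Therefore $(x,y)\mapsto u(x)y$ maps $\bbC\times Y^1_\nu$ to $Y^2_\nu$.
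Its inverse is the morphism $y\mapsto(x,u(-x)y)$, where $x$ is determined by
$\pi(y)=u(x)L_\nu$. Under this isomorphism, $\pi^{-1}(\calO_\nu)$ corresponds
to $x\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crossing}]
Let $\mu=s(\nu)<\nu\le\lambda$. We omit the coefficients $\IC_\lambda$ from the
notation. By equivariance, the pullback of $\IC_\lambda$ along
$(x,y)\mapsto u(x)y$ is $\bbQ_\bbC\boxtimes\IC_\lambda$. So Lemma \ref{sets}(2)
and the K\"unneth formula give
\[ H^k_c(Y^2_\nu)\cong H^{k-2}_c(Y^1_\nu),\qquad
 H^k_c(Y^1_\mu\setminus Y^2_\mu)\cong
 H^{k-1}_c(Y^1_\nu)\oplus H^{k-2}_c(Y^1_\nu). \]
The first isomorphism says that $\HL^2_\nu\cong\HL^1_\nu[-2]$.

Let $k\equiv\ell(\lambda)\pmod2$, and consider the long exact sequence of the
closed inclusion $Y^2_\mu\subset Y^1_\mu$:
\begin{multline*}
 H^{k-1}_c(Y^2_\mu)\to H^k_c(Y^1_\mu\setminus Y^2_\mu)\to H^k_c(Y^1_\mu)\to
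 H^k_c(Y^2_\mu)\\
 \to H^{k+1}_c(Y^1_\mu\setminus Y^2_\mu)\to H^{k+1}_c(Y^1_\mu).
\end{multline*}
By Lemma \ref{parity} the first and last terms vanish, and so does
$H^{k-1}_c(Y^1_\nu)$. The second term is then $H^{k-2}_c(Y^1_\nu)$, and the
fifth is $H^k_c(Y^1_\nu)$. This is \eqref{fourterm} in degree $k$. In the
remaining degrees all the terms of \eqref{fourterm} are zero.

Taking graded dimensions proves \eqref{formula} for $\kappa=\nu$ and
$\kappa=\mu$. If $\kappa\le\lambda$ belongs to no such pair, then
$s(\kappa)=\kappa$, or else $s(\kappa)\not\le\lambda$. In the latter case
$s(\kappa)>\kappa$ and $\htil^1_{s(\kappa)}=0$. In both cases \eqref{formula}
follows from Lemma \ref{sets}(1). For $\kappa\not\le\lambda$, both sides of
\eqref{formula} vanish.
\end{proof}

\begin{remark}
We used only that $\IC_\lambda$ is equivariant and is a summand of a shift of
$Rf_*\bbQ_M$. Proposition \ref{crossing} therefore holds, with the same proof,
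for every $\Iw$-equivariant direct summand of $Rf_*\Bbbk_M$, over any field
$\Bbbk$.
\end{remark}

\section{Recharges and Swapping Functions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=s(\nu)<\nu\le\lambda$ and $j\in\frac12\bbZ$. The number of elements of
$\calB(\lambda)_\nu$ with recharge $j$ is
$\dim H^{-2j}_c(Y^1_\nu,\IC_\lambda)$. The number of elements of
$\calB(\lambda)_\mu$ with recharge $j-1$ is
$\dim H^{2-2j}_c(Y^1_\mu,\IC_\lambda)$. The first arrow of \eqref{fourterm}
embeds the former space in the latter. We can thus choose an injection from the
first set to the second for every $j$, and together these injections form
$\psi_\nu$.

Now let $\psi$ be any swapping function. We follow the sum
$\sum v^{2r(\eta_i,T)}$ over the elements of each weight as $i$ goes from $1$
to $2$. On $\calB(\lambda)_\nu$ it changes from $\htil^1_\nu$ to
$v^{-2}\htil^1_\nu$. On $\calB(\lambda)_\mu$, the contribution of
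$\Ima(\psi_\nu)$ changes from $v^{-2}\htil^1_\nu$ to $\htil^1_\nu$ and the rest
is unchanged, so the new sum is $\htil^1_\mu+(1-v^{-2})\htil^1_\nu$. At all
other weights nothing changes. By \eqref{formula}, the new sum at each weight
$\kappa$ is $\htil^2_\kappa$.
\end{proof}

\subsection{From Weight Multiplicities to Charges}

For completeness we deduce, as in \cite{Pat}, that repeated swaps produce a
charge. This needs two known results, one for each end of the walk.

The \emph{MV chamber} is the chamber containing the regular dominant
cocharacters of $T^\vee$. For $\eta$ in it, Mirkovi\'c and Vilonen
\cite[\S\S3, 7]{MV} show that $\HL^\eta_\mu$ is concentrated in degree
$2\langle\mu,\rho^\vee\rangle$ and has dimension $|\calB(\lambda)_\mu|$. Hence
$T\mapsto-\langle\wt(T),\rho^\vee\rangle$ is a recharge there.

The \emph{KL chamber} is the chamber on which every root in
$\bigcup_{\nu\le\lambda}I(\nu)$ is positive. For dominant $\mu\le\lambda$, the
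results of \cite{KL,Lus,Kat} give
\begin{equation}\label{stalk}
 \sum_k\dim\mathcal{H}^k(\IC_\lambda)_{L_\mu}\,v^{-k}
 =v^{\ell(\mu)}K_{\lambda,\mu}(v^2).
\end{equation}

\begin{corollary}
Finitely many applications of Theorem \ref{main} turn
$-\langle\wt(-),\rho^\vee\rangle$ into a recharge $r$ for the KL chamber. The
function $c(T)=r(T)+\langle\wt(T),\rho^\vee\rangle$, on elements of dominant
weight, is a charge statistic.
\end{corollary}

\begin{proof}
A generic segment from the MV chamber to the KL chamber meets the
$\lambda$-walls one at a time and crosses each towards its positive side. So
$(*)$ holds at every crossing, and we obtain $r$.

Let $\eta$ lie in the KL chamber. By (F2) it contracts each cell $\calC_\mu$ to
$L_\mu$, so $Y^\eta_\mu=\calC_\mu\cong\bbC^{\ell(\mu)}$. The cohomology sheaves
of $\IC_\lambda$ are constant on this cell. Hence $\HL^\eta_\mu$ is the stalk
at $L_\mu$ with its degrees raised by $2\ell(\mu)$. For dominant $\mu$,
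\eqref{stalk} now gives
$\htil^\eta_\mu(v)=v^{-2\langle\mu,\rho^\vee\rangle}K_{\lambda,\mu}(v^2)$.
\end{proof}

\subsection{An Example in Rank One}

\begin{example}
Let $G=SL_2$, and let $\lambda=\beta$ be its positive root. Then $Y$ is a
projective quadric cone and $\IC_\lambda=\bbQ_Y[2]$. The only $\lambda$-wall
between the MV and KL chambers is $H_{\delta-\beta^\vee}$. It pairs $\mu=0$
with $\nu=-\beta$.

The open cell $\calC_\beta$ is an attracting set on both sides of the wall, and
its complement is a projective line. On this line $Y^1_\mu\cong\bbC$, while
$Y^2_\mu$ and $Y^1_\nu$ are points. Up to the shift by $2$, the sequence
\eqref{fourterm} consists of the two isomorphisms
\[ H^2_c(\bbC^*)\to H^2_c(\bbC)\qquad\text{and}\qquad
 H^0(\{0\})\to H^1_c(\bbC^*). \]
The recharges at the weights $(-\beta,0,\beta)$ change from $(1,0,-1)$ to
$(0,1,-1)$. The element of weight $0$ gets charge $1$, in agreement with
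$K_{\beta,0}(q)=q$.
\end{example}

\end{document}
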